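# Deterministic Dynamic Rank/Select with Sublinear Redundancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domingues gave a deterministic dynamic rank/select dictionary with $O(n)$ bits of redundancy. He asked whether $o(n)$ is possible with worst-case time and the optimal trade-off. We show that it is. With $w$-bit words, redundancy $O(n/2^\ell+w)$ can be achieved in worst-case time $O(\log_w n+\log^*w+\ell)$ for all $\ell\le\varepsilon\log w$. For sets of $w^{O(1)}$ keys we determine the cell-probe complexity for every redundancy from $n$ bits down to $O(1)$ words. For polynomial universes we obtain redundancy $n/2^{\Omega(\sqrt{\log n})}$ in optimal worst-case time. The previous bound was $n/2^{(\log n)^{1/3-o(1)}}$, and it was randomized and amortized.

## 1. Introduction

A *dynamic rank/select dictionary* maintains a set $S\subseteq[u]=\{0,\dots,u-1\}$ under insertions and deletions. The query rank$(x)$ counts the keys that are at most $x$, and select$(i)$ returns the $i$-th smallest key. The dictionary has *redundancy* $R$ if it uses $\log\binom un+R$ bits, where $n=|S|$ is the current size. Logarithms are binary.

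We use the word RAM with multiplication, with $u\le 2^w$ and $w$ larger than a constant. Space is the length of the memory prefix in use between operations. As in [D], we allow *small tables*: $\operatorname{polylog}w$ read-only words that do not depend on the data. Ours are computed once, in $w^{O(1)}$ time.

### Previous results

| Source | Redundancy | Time | Remarks |
|---|---|---|---|
| Domingues [D] | $O(n\log^{(k)}w)$, $k\le\log^*w$ | $O(\log_wn+k)$ | deterministic, worst case |
| Kuszmaul, Liang, Zhou [KLZ] | $O(wn/2^{(\log_wn)^{1/3}})+\operatorname{polylog}u$ | $O(1+\log_wn)$ | randomized, amortized |
| Li, Liang, Yu, Zhou [LLYZ2] | $O(u/2^{\log^{0.199}u})$ | $O(\log u/\log\log u)$ | useful for dense sets |

The first bound is never $o(n)$. The second is $o(n)$ only when $\log n\ge\log^4w$. For membership alone, a randomized structure achieves expected time $O(\log^*n+\log(n/R))$ when $R\ge n/\operatorname{polylog}n$ [LLYZ3].

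Three cell-probe lower bounds apply when $u=2^w$, the capacity is $n\le u^{1/8}$, and $R<n$:

- $\Omega(\log_wn)$ [FS];
- $\Omega(\log^*n)$ [D, Theorem 4];
- $\Omega(\log(1+n/(R+1)))$ [DA, Theorem 1].

The last two extend [LLYZ1]. Matching them with $R=o(n)$ is posed as an open problem in [D].

### New results

All our structures are deterministic, and all time bounds are worst case.

**Theorem 1.** There is a constant $\varepsilon>0$ such that, for every integer $1\le\ell\le\varepsilon\log w$, there is a dynamic rank/select dictionary with small tables, redundancy $O(n/2^\ell+w)$, and time $O(\log_wn+\log^*w+\ell)$.

**Theorem 2.** Let $t=2+\log_wn$. There is a dynamic rank/select dictionary with small tables, redundancy $O(n/2^{\sqrt{t\log t}}+w)$, and time $O(\log_wn+\log^*w)$.

For $w=\log^{O(1)}n$, Theorem 2 gives redundancy $n/2^{\Omega(\sqrt{\log n})}$ in the optimal time $O(\log n/\log\log n)$. Wherever the bound of [KLZ] is sublinear, Theorem 2 has the same running time and less redundancy.

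**Theorem 3.** The following hold in the cell-probe model.

(a) For $1\le\ell\le\sqrt w$, redundancy $O(n/2^\ell+n^{0.96}+w)$ is achievable with $O(\log_wn+\log^*w+\ell+\ell^2/\log w)$ probes.

(b) For sets of at most $N=w^{O(1)}$ keys, redundancy $O(w)$ is achievable with $O(\log N)$ probes.

**Corollary 4.** Let $u=2^w$, $n\le u^{1/8}$ and $\max\{Cw,\;n/w^{O(1)}\}\le R\le n/2$, where $C$ is a large constant. The cell-probe complexity of dynamic rank/select with capacity $n$ and space $\log\binom un+R$ is
$$\Theta\big(\log_wn+\log^*n+\log(n/R)\big).$$
If also $R\ge n/w^{\varepsilon/2}$, the same holds on the word RAM with small tables.

For $n=w^{O(1)}$, the main regime of [D], the cell-probe statement covers every $R$ between $Cw$ and $n/2$.

We do not support select on the complement of $S$, which [D] does. We do not know whether the exponent in Theorem 2 is optimal. Our constants are large because we use the AKS sorting network.

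### Ideas and credit

With $o(1)$ spare bits per key, most keys cannot have pointers. Their positions must be computed from the data, and must change little under updates. This is the *adapter* problem of [LLYZ2, LLYZ3], who give a deterministic two-way adapter and a randomized multiway one. We add three ideas.

1. A sorting network is a deterministic multiway adapter whose worst-case cost is proportional to its depth (Lemma 7).
2. Giving each layer of the network its own rounding offset reduces the cost to $O(1)$ when lengths change by a small fraction of a chunk (Lemma 8).
3. Keys in overfull regions can be packed in twos and threes into longer keys. The saving pays for storing them in the dictionary of [D] (Lemma 13). This removes the need for hashing.

We also use the spillover encoding of [P] and an iterated-logarithm hierarchy as in [BFKKL, D]. The observation that keys with a common prefix can pay for their own index comes from [D].

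## 2. Tools

We use the following deterministic, worst-case results. The additive $w$ terms account for rounding to words.

- **(F1)** [D, Theorem 3 with $k=\log^*w$.] Dynamic rank/select on $g$ keys from $[u']$ takes $\log\binom{u'}g+O(g+w)$ bits and $O(\log_wg+\log^*w)$ time, with small tables. By simulating longer words, we may take $u'\le2^{3w}$.
- **(F2)** [D, Lemma 5.] A bit vector of length $m$ supports rank, select, and insertion and deletion of bits in $O(m+w)$ bits and $O(1+\log_wm)$ time.
- **(F3)** [PD; BCG, Theorem 2.] An array of $M$ nonnegative counters supports $\pm1$ updates, prefix sums and search by prefix sum in $O(M)$ words and $O(1+\log_wM)$ time.
- **(F4)** [AKS.] There are explicit sorting networks on $m$ wires of depth $O(\log m)$.
- **(F5)** [CSV.] Counting, comparison and iterated addition have explicit threshold circuits of polynomial size and constant depth.

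The next lemma packages standard multiplication tricks in the style of [FW].

**Lemma 5.** A threshold circuit of depth $D$ with at most $w^{1/3}$ gates and inputs can be evaluated in $O(D)$ time, using $O(D)$ precomputed words.

*Proof.* Copy values forward so that each layer has $m\le w^{1/3}$ gates. Each gate computes $[\sum_ja_{ij}x_j\ge\theta_i]$ or its negation, with $a_{ij}\in\{0,1\}$. Put $F=\lceil\log m\rceil+2$ and $G=2mF$. We keep bit $x_i$ at position $Gi$. A packed input is brought into this form by multiplying by $\sum_i2^{(G-1)i}$ and masking.

For $1\le h\le F$, multiply by $\sum_i2^{G(m-1-i)+hi}$. The partial products occupy distinct positions, and the $G$ bits starting at $G(m-1)$ hold $x_i$ at offset $hi$. Taking $h=1$ packs the output.

To evaluate a layer, take $h=F$ and multiply those $G$ bits by $\sum_{i,j}a_{ij}2^{Gi+F(m-1-j)}$. No $F$-bit field overflows, and the field at $Gi+F(m-1)$ holds $\sum_ja_{ij}x_j$. Add $2^{F-1}-\theta_i$ to these fields, keep their top bits, shift, and negate with a mask. All numbers have $O(mG)=O(w)$ bits. ∎

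A *stack* is an array of equal-sized items that allows random access and grows or shrinks at its end by *push* and *pop*.

## 3. Merging without pointers

We run comparator networks on 0/1 inputs, allowing fixed rewiring between layers. A comparator swaps its wires exactly when they hold $(0,1)$, so a sorted list has its ones first. An input thus *sets* each comparator to swap or not to swap.

Let $W_t(x)$ be the set of wires holding ones before layer $t$ on input $x$. Comparators are monotone and preserve the number of ones. This gives:

**(N1)** If $x\le x'$ differ in $j$ positions, then $W_t(x)\subseteq W_t(x')$ for all $t$. In each layer, at most $j$ comparators are set differently.

Now put a token on each wire and let the swaps move the tokens. If two settings agree on every comparator that a token meets in one of them, the token has the same route in both. This gives:

**(N2)** If two settings differ in $j$ comparators, at most $2j$ tokens have different destinations.

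The next construction is a multiway odd–even merge (compare [LB]).

**Lemma 6.** For $d\ge2$, there is an explicit network of depth $O(\log(dL))$ that merges $d$ sorted 0/1 lists of length $L$.

*Proof.* Pad with zeros so that $L$ is a power of $d$. For $L=1$, use (F4).

Otherwise, for each residue $j$ modulo $d$, recursively merge the $d$ sublists at positions congruent to $j$. Let $s_j$ be the number of ones in the result. Each list contributes equally to all the $s_j$, up to one, so $\max s_j-\min s_j\le d$.

Interleave the $d$ results. We get ones, then an unsorted interval of length at most $d^2$, then zeros. Using (F4), sort the aligned windows of length $2d^2$, and then the windows shifted by $d^2$. Sorting a window never enlarges the unsorted interval, and some window contains it. So the output is sorted. Each of the $\log_dL$ levels of recursion adds depth $O(\log d)$. ∎

**Lemma 7 (merging stacks).** Consider $d$ stacks of heights $a_1,\dots,a_d\le L$. Their items can be arranged in one stack of height $\sum a_i$, in an order that depends only on the heights. Changing one height by one moves $O(\log(dL))$ items.

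*Proof.* Feed the lists $1^{a_i}0^{L-a_i}$ to the network of Lemma 6. Place item $j$ of stack $i$ at the destination of its token. Apply (N1) and (N2). ∎

As a by-product, this solves memoryless assignment of $W$ workers to $T$ tasks with switching cost $O(\log(WT))$, by using one stack per task. The bound in [BKPTW] is $O(\log W\log(WT))$.

Fix a chunk size $\beta$. We view a bit string $A$ as $\lfloor|A|/\beta\rfloor$ *chunks* followed by a *tail* of fewer than $\beta$ bits.

**Lemma 8 (joining strings).** Let $D$ be the depth of the network of Lemma 6 for two lists of length $L$. Strings $A,B$ of lengths $a,b\le(L-1)\beta$ have a *join* $A\odot B$ of length $a+b$ with these properties.

- It consists of the chunks of $A$ and $B$, in an order depending only on $(a,b)$, followed by the two tails.
- If $a$ or $b$ changes by at most $\beta/D$, only $O(1)$ chunks change position.

*Proof.* For $0\le t<D$, let $x^t$ be the input whose two lists have $\lfloor a/\beta+t/D\rfloor$ and $\lfloor b/\beta+t/D\rfloor$ ones. Set layer $t$ as the input $x^t$ sets it. Place the $T=\lfloor a/\beta\rfloor+\lfloor b/\beta\rfloor$ chunks on the ones of $x^0$, and route them through this setting.

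Before layer $t$, the chunks lie in $W_t(x^t)$. This follows by induction, since layer $t$ maps $W_t(x^t)$ onto $W_{t+1}(x^t)$, and $W_{t+1}(x^t)\subseteq W_{t+1}(x^{t+1})$ by (N1).

The input $x^{D-1}$ has at most $T+2$ ones, so the chunks end in $[T+2]$. At most two of them lie outside $[T]$. Move these, in order, to the vacant positions of $[T]$.

Now change $a$ by at most $\beta/D$; the case of $b$ is symmetric. We have $\sum_{t<D}\lfloor y+t/D\rfloor=\lfloor Dy\rfloor$, so the inputs $x^t$ change in at most one position in total. By (N1), at most one comparator changes. By (N2), and counting the final correction, $O(1)$ chunks move. ∎

## 4. Blocks

**Proposition 9.** Let $K=2^r$, let $d$ be a power of two with $2\le d\le K$, and suppose $r^2+dr^{3/2}=O(w)$. Let $U\le2^{O(w)}$. A set of $k\le K$ keys from $[U]$ can be maintained in

- a header of $O(dr+r^2)$ bits, and
- three stacks, each with at most $K$ items of $O(w)$ bits, holding at most $\log\binom Uk+1$ bits in total.

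Each query or update takes $O(r^2/\log d)$ steps and $O(1)$ pushes and pops. A stack access counts as one step. The structure needs one of the following, depending only on $r$ and $d$:

(i) tables of $2^{O(dr^{3/2})}$ bits, computable in $2^{O(dr^{3/2})}$ time; or

(ii) $O(r)$ precomputed words, provided that $\log d\ge r/10$ and $r\le\varepsilon_0\log w$ for a small constant $\varepsilon_0>0$.

The rest of this section is the proof.

### 4.1 One key per cell

Let $c$ be a constant fixed below. Divide $[U]$ into $P=\lceil U/2^s\rceil$ *cells* of width $2^s$. If $U\le2K^c$, take $s=0$. Otherwise choose $s$ so that $K^c\le P\le2K^c$.

The smallest key in an occupied cell is its *leader*, and the other keys are *followers*. Let $\mathcal C$ be the set of occupied cells, and let $m=|\mathcal C|$. The *label* of a cell is the low $s$ bits of its leader.

Sections 4.2–4.5 store $\mathcal C$ and its labels in the header and two stacks of at most $\log\binom Pm+ms$ bits. They support rank, select and updates on $\mathcal C$, and reading and writing labels.

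The followers are kept in sorted order in an AVL tree. For a follower, let $\gamma$ be the rank of its cell in $\mathcal C$. Its record holds its low $s$ bits and $c_0r$ further bits, for an absolute constant $c_0$. These bits store:

- the *gap* between its $\gamma$ and that of the previous follower (or $\gamma$ itself, for the first follower);
- the size of its subtree and the sum of the gaps in it;
- its balance, and its parent and child pointers.

The records form the third stack. After a deletion, the last record is moved into the vacated place.

Walking down the tree reveals a follower's $\gamma$ and its rank $j$ among the followers. Its rank in the block is $\gamma+j$. So in $O(r)$ time we can search by cell rank and low bits, or by rank in the block. With $O(1)$ operations on $\mathcal C$, this answers rank and select. An update changes $O(1)$ leaders and followers. Adding or removing a cell changes at most one gap.

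If $s=0$, there are no followers and the space bound is immediate. Otherwise take $c=c_0+2$. Then
$$\binom Pm\le\binom Pk\Big(\frac K{P-K}\Big)^{k-m}\le\binom Pk2^{-c_0r(k-m)}.$$
The three stacks therefore hold at most $\log\binom Pk+ks$ bits. Finally,
$$\binom Pk2^{ks}\le2\binom{P-1}k2^{ks}\le2\binom Uk,$$
because $\binom{P-1}k2^{ks}$ counts the $k$-sets lying in distinct cells among the first $P-1$.

### 4.2 Layout

Let $P^*=d^H$ be the least power of $d$ that is at least $2K^c$. Then $\log P^*=O(r)$ and $H=O(r/\log d)$. Take a complete binary tree with $P^*$ leaves, of which the first $P$ are the cells. The *count* of a node is the number of occupied cells below it.

A node is *major* if its height is a multiple of $\log d$. The major nodes form a $d$-ary tree of height $H$.

**Labels.** Each leaf has a stack holding zero or one label. Each internal major node merges the stacks of its $d$ major children by Lemma 7. We store the stack of the root, which has $ms$ bits.

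**Spills.** We encode $\mathcal C$ with a version of the spillover method [P]. Put $\sigma=\lceil\log(2P^*(K+1))\rceil=O(r)$. For a node $v$ with $p_v$ cells below it and count $k$, define
$$B_v(k)=\binom{p_v}k,\qquad\mu_v(k)=\max\{0,\lfloor\log B_v(k)\rfloor-\sigma\}.$$
We assign $v$ a *spill* $z_v\in[Z_v(k)]$. At a leaf, $Z_v=1$.

Suppose that the binary children $v',v''$ of $v$ have counts $i$ and $k-i$. Set
$$o_i=\mu_v(k)-\mu_{v'}(i)-\mu_{v''}(k-i),\qquad y=z_{v'}Z_{v''}(k-i)+z_{v''}.$$
We have $o_i\ge0$, because $B_{v'}(i)B_{v''}(k-i)\le B_v(k)$. The spill $z_v$ is the index of the pair $(i,\lfloor y/2^{o_i}\rfloor)$ among the
$$Z_v(k)=\sum_i\big\lceil Z_{v'}(i)Z_{v''}(k-i)/2^{o_i}\big\rceil$$
possible pairs. The sum is over the feasible values of $i$.

Let $\eta=(K+1)2^{-\sigma}\le1/(2P^*)$, and let $\nu$ be the number of internal nodes in the subtree of $v$. We claim that
$$Z_v(k)\,2^{\mu_v(k)}\le(1+\eta)^\nu B_v(k).$$
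Without the ceilings, induction and Vandermonde's identity bound the left side by $(1+\eta)^{\nu-1}B_v(k)$. A ceiling matters only if $\mu_v(k)>0$, and then it adds at most $2^{\mu_v(k)}\le2^{-\sigma}B_v(k)$. There are at most $K+1$ ceilings, so the claim follows.

Since $(1+\eta)^\nu<2$, we get $Z_v(k)<2^{\sigma+2}$. Hence $y\bmod2^{o_i}$ fits in $\min\{o_i,2\sigma+4\}$ bits. Call these bits the *digits* of $v$. The count and spill of $v$ determine the counts of its children and the length of its digits. Together with the digits, they also determine the spills of the children.

**Strings.** Each major node $v$ of count $k$ has a string $A_v$ of length exactly $\mu_v(k)$. At a leaf it is empty. If $v$ has major children $v_1,\dots,v_d$, combine $A_{v_1},\dots,A_{v_d}$ by a balanced binary tree of joins, and call the result $I_v$. Set
$$A_v=I_v\;\Vert\;0\cdots0\;\Vert\;\text{digits}.$$
The digits are those of the $d-1$ binary nodes from $v$ down to, but excluding, its major children. They are written in breadth-first order, backwards from the end of $A_v$. They fit, because the values $o_i$ of these nodes sum to $|A_v|-|I_v|$.

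Changing a count by one changes $\mu_v$ by at most $\Delta=\log P^*+1$. Use Lemma 8 with $L=2K$, so that $D=O(r)$. Let $\beta$ be the least power of two with
$$\beta\ge\max\{D\Delta,\;d(2\sigma+4)\}.$$
Then $\beta=O(r^2+dr)$. Every string has at most $K\Delta\le K\beta$ bits, and an update changes its length by at most $\beta/D$. The digits lie within the last $\beta$ bits of $A_v$.

The chunks of the root's string form a stack of at most $\log\binom Pm$ bits. The header holds the number of keys, the count, spill and tail of the root, and the root of the AVL tree.

### 4.3 Reading a path

Labels and chunks are organized in the same way. Each item is *born* at some node. Each node, including each join node, maps the addresses of its children's items injectively to its own addresses. The address at the root is the position in the stack. We call following an address to the root *tracing*.

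Labels are born at leaves. At most one chunk is born at a join, formed from the two tails. The chunks born at a major node $v$ are those after the chunks of $I_v$. All of them except the first and the last are zero.

The *signature* of a major node $v$ consists of its height, $p_v$, and the counts of its major children. It has $O(dr)$ bits. It determines all string lengths and address maps at $v$ and at the joins forming $I_v$. With tables indexed by signatures and addresses, tracing takes one lookup per major ancestor, so $O(H)$ time.

Suppose we know the count, spill and tail of a major node $v$, and the signatures of its ancestors. We descend one level as follows.

1. Read the last chunk of $A_v$, if it has one. One lookup now gives the counts and spills of all binary nodes down to the major children.
2. Walk down these binary nodes to choose the next major child.
3. Obtain the tail of $I_v$ from the first chunk born at $v$. If there is no such chunk, obtain it from the tail of $A_v$.
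4. Descend the joins to the chosen child. At each join, its tail and the chunk born there, if any, give the tails of both inputs.

A whole path reads $O(H\log d)=O(r)$ chunks, so it takes $O(rH)=O(r^2/\log d)$ time. The counts answer rank and select on $\mathcal C$. One more trace locates a label.

### 4.4 Updating

To insert or delete a cell, first read its path. Then recompute the counts, spills, digits and tails along the path, from the bottom up. This takes $O(1)$ lookups and shifts per node. At each node, only $O(1)$ of the items born there are new or changed.

Call an input address of a node on the path *disturbed* if it exists both before and after the update, but its image changes. By Lemma 7, a major node has $O(r)$ disturbed label addresses. By Lemma 8, a join has $O(1)$ disturbed chunk addresses. A table indexed by the old and new signatures lists them. We proceed as follows.

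1. Trace each disturbed address with the old maps and with the new maps. Read the item at its old position.
2. After all these reads, write the items to their new positions. Handle the nodes in order from the root down.
3. Write the new and changed items.

A push, if needed, comes before these steps, and a pop comes after them.

To check correctness, take an item that is present and unchanged in both states. The maps are injective, so a write to its new position can only come from an address on its new route. If its old and new routes agree, there is no such write, and the item is already in place. Otherwise consider the lowest node at which the routes diverge. The item's input address at that node is disturbed, and that copy puts it in the right place. Any other write to the same place comes from a higher node, so it happens earlier.

There are $O(r)$ chunk addresses to trace, which takes $O(rH)$ time. There are $O(rH)$ label addresses, and we trace them in batches.

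Let $h=\lceil\sqrt r\rceil$. Write the signatures and child indices along the path consecutively in scratch space. One lookup, with an index of $O(hdr)$ bits, traces $h$ addresses through up to $h$ consecutive major nodes. The disturbed addresses of one node form $O(r/h)$ batches, and each batch needs $\lceil H/h\rceil=O(h)$ lookups. This is $O(r)$ time per major node, and $O(rH)$ in total.

Every table has an index of $O(dr^{3/2})$ bits, and each entry can be computed in $2^{O(r)}$ time. This proves case (i).

### 4.5 Replacing the tables

In case (ii), $H=O(1)$, so batching is unnecessary. An operation needs only $O(1)$ evaluations of the following functions:

- decoding or encoding the spills and digits of a major node;
- computing all lengths and address maps of a signature, as packed arrays;
- listing the disturbed addresses for two signatures.

Each has a threshold circuit of size $2^{O(r)}$ and depth $O(r)$. To see this, recall that any function of $O(r)$ bits has a constant-depth circuit of size $2^{O(r)}$. This covers the coding step at one binary node and the address map of one join. Each of these is composed over $\log d\le r$ levels, with sums and digit offsets computed by (F5). The label map is computed by simulating the network of Lemma 6 with named tokens, in depth $O(r)$. The disturbed addresses are found by comparing two maps, and are packed into a list by counting.

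For small $\varepsilon_0$, these circuits have size at most $w^{1/3}$. Lemma 5 evaluates each in $O(r)$ time. After that, each address lookup is a shift and a mask. This proves case (ii). ∎

## 5. Storing many stacks

We can afford a few pointers between blocks. Access must take constant time, so that the $\log^*$ term is added to the cost of a block operation and not multiplied by it.

**Lemma 10.** Consider $g$ stacks of height at most $K$, with a common item size of $O(w)$ bits. They can be kept in one *host* stack whose height is exactly their total height $T$, using a directory of $O(g\sqrt K\log(gK))$ bits. An item's position is found from the directory in $O(1)$ time. A push or pop takes $O(1)$ time, $O(1)$ host accesses, and exactly one host push or pop.

*Proof.* Let $c=\Theta(\sqrt K)$ be a power of two. Cut each stack into *pages* of $c$ items. We first place the pages in a virtual array of $F$ *frames* of $c$ positions each. Keep a page table, its inverse, and a doubly linked list of free frames. A new page takes a free frame if there is one, and otherwise appends a frame. An emptied page frees its frame.

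Divide the pushes and pops into epochs of $c$ operations. If some frame is free at the start of an epoch, do the following.

- If the last frame is free, drop it.
- Otherwise reserve a free frame, and move the page in the last frame to it, one offset per operation. The page keeps both frames for the whole epoch, even if it empties. At the end, free the source frame, and drop it if it is still last.

Whenever no frame is free, at most $g+2$ frames are not full, so $Fc-T\le(g+2)c$. Since the latest such moment, no frame has been appended. Each complete epoch since then has decreased $Fc$ by $c$, and has decreased $T$ by at most $c$. Allowing for two incomplete epochs, we always have
$$Fc-T\le(g+4)c.$$
In particular, only $O(g)$ frames are not full.

Call an item at a virtual position $\ge T$ a *stray*. Call an empty virtual position $<T$ a *hole*. There are equally many of each, and we maintain a perfect matching between them. In the host, each stray occupies its matched hole, and every other item occupies its virtual position.

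Adding, removing or moving an item changes the status of $O(1)$ positions: those it touches, and the one that $T$ passes. So $O(1)$ pairs need rematching.

The strays lie in a sliding window of $(g+4)c$ positions, so their pointers fit in a circular array. For the pointers of the holes, each frame that is not full borrows an array of $c$ entries from a pool of $O(g)$ arrays. An entry is written before it is read, so borrowing needs no initialization. The whole directory has $O(g\sqrt K)$ entries of $O(\log(gK))$ bits. ∎

**Lemma 11.** Let $M$ and $K\ge2$ be powers of two. Then $M$ stacks of height at most $K$ can be kept in one host of exactly their total height, using $O(MK^{2/3})$ extra bits. An access takes $O(1)$ time. A push or pop takes $O(\log^*(MK))$ time and one host push or pop.

*Proof.* Put $K_0=K$. At level $j\ge1$, apply Lemma 10 to groups of $g_j=2^{\lceil K_{j-1}^{1/6}\rceil}$ stacks, or to all remaining stacks if there are fewer. The hosts have height at most $K_j=g_jK_{j-1}$. After $O(\log^*(MK))$ levels, one stack remains.

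Level $j$ has $MK/K_{j-1}$ input stacks and spends $O(K_{j-1}^{2/3})$ bits on each. The $K_j$ at least double, so the total is $O(MK^{2/3})$.

Let $j^*$ be the last level with $K_{j^*}\le\sqrt{\log(MK)}$, or $0$ if there is none. Only $O(1)$ levels lie above $j^*$. The directories below one level-$j^*$ stack occupy $O(\sqrt{\log(MK)})$ bits, and we store them contiguously. A table of $(MK)^{o(1)}$ bits, indexed by them, translates an address from any lower level to level $j^*$. This table fits in the space bound.

An access at any level therefore takes $O(1)$ time. A push or pop causes $O(1)$ accesses and one push or pop at each level. ∎

## 6. Counters and overflow

Fix a capacity $N$, which is a power of two, and an integer $1\le\kappa\le(\log N)/20$. Put
$$\lambda=2^\kappa,\quad q=\max\{1,\,2^{\lceil\log u\rceil}/N\},\quad U=q\lambda^8,\quad M=N/\lambda^8,\quad K=\lambda^{10}.$$
Cover $[u]$ by $M$ consecutive *blocks* of width $U$. Each block *keeps* its $K$ smallest keys, or all its keys if it has fewer. The other keys form the *overflow set* $X$.

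**Lemma 12.** Suppose $\lambda\ge w$ or $\log N\le\log^4w$. Then $M$ nonnegative counters with sum at most $N$ support the operations of (F3) in $O(N/\lambda+w)$ bits and $O(1+\log_wN)$ time.

*Proof.* If $\lambda\ge w$, use (F3).

Otherwise use a fixed tree of degree $f=\Theta(w^\delta)$, where $f$ is a power of two and $\delta$ is a small constant. Each node lists the totals of its children. Above the bottom level, use fields of $O(\log^4w)$ bits. These fields, and one pointer per bottom node, take $O(M+w)$ bits.

A bottom node writes its $f$ counters in binary without leading zeros. Each bit is followed by a flag saying whether the number ends there. The *class* of the node is the least $j\ge0$ such that its total is at most $f\lambda^82^j$. By concavity, a node of class $j$ needs $O(f(\kappa+j))$ bits.

There are at most $\lceil M/f\rceil$ nodes of class $0$, and at most $2M/(f2^j)$ nodes of class $j\ge1$. Preallocate this many slots for each class, with a free list. This takes $O(M\kappa+w)$ bits. A node that changes class is copied in $O(1)$ time.

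By (F5), parsing a node, computing a prefix sum, searching and updating all have constant-depth threshold circuits of size $(f\log w)^{O(1)}$. For small $\delta$, Lemma 5 gives $O(1)$ time per node. ∎

Overflow is possible only if $U>K$, that is, if $q>\lambda^2$.

**Lemma 13.** Suppose $q>\lambda^2$. Then $X$ supports rank, select and updates in $O(\log_wN+\log^*w)$ time, using
$$|X|(\log q-2)+O(N\kappa/\lambda+w)$$
bits. The memory consists of $O(1)$ stacks of words, and each operation makes $O(1)$ pushes and pops.

*Proof.* Cut each block into $\lambda^9$ *slices* of width $q/\lambda$. In each slice, partition the keys of $X$ into *groups* of two or three consecutive keys. A group of size one is allowed only when the slice contains just one key of $X$. At most $N/K$ blocks overflow, so there are at most $\lambda^9N/K=N/\lambda$ groups of size one.

Encode a group of size $j$ as one integer: its first key, followed by the low $\log(q/\lambda)$ bits of each other key. This integer lies in a universe of size $u_j=qN(q/\lambda)^{j-1}\le2^{3w}$.

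For $j=1,2,3$, store the $g_j$ groups of size $j$ in a dictionary $\mathcal D_j$, using (F1). Using (F2), also keep a bit vector $V_j$ of length $|X|$. It marks, in sorted order, the keys that belong to groups of size $j$.

- **Rank of $x$.** In each $\mathcal D_j$, count the groups whose first key is at most $x$. Only the last of these can contain keys above $x$, and we inspect it.
- **Select of $i$.** Find the $j$ with $V_j[i]=1$. The rank of this bit in $V_j$ identifies a group of $\mathcal D_j$ and a position in it.
- **Update.** Add a new key to an adjacent group of its slice, if there is one. Merge a group that drops to size one with an adjacent group of its slice, if there is one. Split a group of size four into two pairs.

Each of these uses $O(1)$ operations on the $\mathcal D_j$ and $V_j$.

Allot to $\mathcal D_j$ a stack of $\sum_{i\le g_j}(\log u_j-\lfloor\log i\rfloor+C_1)+C_1w$ bits, for a large constant $C_1$. This covers the bound in (F1), changes by $O(w)$ per operation, and is at most $g_j\log(u_j/g_j)+O(g_j+w)$. Allot $C_1(|X|+w)$ bits to each $V_j$. Since $|X|=\sum_jjg_j$, the total is at most
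$$|X|(\log q-2)+\sum_{j=1}^3g_j\log\frac{C_2N}{\lambda^{j-1}g_j}+O(w)$$
for a constant $C_2$. The term $j=1$ is $O(N\kappa/\lambda)$, because $g_1\le N/\lambda$. The other two terms are $O(N/\lambda)$, because $g\log(A/g)\le A$ for all $g,A>0$. ∎

## 7. The dictionary

### 7.1 An instance of capacity $N$

Use the parameters of Section 6, and assume the hypothesis of Lemma 12. An *instance* has four components.

- Each block stores its kept keys by Proposition 9, with $r=10\kappa$ and some $d\le\lambda$.
- The three families of block stacks are each stored by Lemma 11.
- Two copies of Lemma 12 count, for each block, all its keys and its kept keys.
- The overflow set is stored by Lemma 13.

The rank of $x$ is the sum of three terms: the number of kept keys in earlier blocks, the rank among the kept keys of its block, and the rank in $X$.

For select$(i)$, the first counter structure gives the block and the position $j$ in it. If $j\le K$, select in the block. Otherwise subtract from $i$ the number of kept keys in this and earlier blocks, and select in $X$.

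An update moves at most one key between a block and $X$. Thus every operation takes time
$$O(\log_wN+\log^*w+\kappa^2/\log d).\tag{1}$$

**Memory layout.** The variable part consists of $O(1)$ stacks of $O(N)$ words. These are the three hosts packed into words, the stacks of Lemma 13, and one spare stack used below. Merge them into a single host by Lemma 10.

The remaining data form the *fixed part*:

| Component | Bits |
|---|---|
| Block headers | $O(M\lambda^2)$ |
| Directories of Lemma 11 | $O(MK^{2/3})$ |
| Counters | $O(N/\lambda+w)$ |
| Directory of the final host | $O(\sqrt N\log N)$ |

The total is $O(N/\lambda+w)$ bits, and it can be initialized in $O(N)$ time.

Round the fixed part up to $f$ words, where $f$ is a power of two. If the host occupies the addresses $[0,T)$, keep word $j$ of the fixed part at the address in $[T,T+f)$ that is congruent to $j$ modulo $f$. When $T$ changes by one, one word moves. We say that the fixed part *rides* on the host. The instance then occupies a prefix of memory, apart from $O(1)$ registers.

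### 7.2 Following the current size

We rebuild continuously, in phases. Suppose a phase starts with $n_0$ keys in one instance. It builds a new instance whose capacity is the least power of two that is at least $\max\{4n_0,2^{20}\}$.

1. Initialize the new fixed part, riding on the entire old instance. Prepare its final directory so that page $i$ of the spare stack is in frame $i$.
2. Declare the memory of the old instance to be that spare stack. This takes $O(1)$ time, since there are no strays, holes or free frames.
3. Repeatedly move the smallest key of the old instance to the new one. A threshold separates the two key sets. Updates go to the appropriate side, and queries combine the two sides.
4. When the old instance is empty, pop the spare stack until it is empty.

This is $O(n_0+1)$ steps, each within the time bound (1). Perform a large constant number of steps per operation, so that the phase ends within $\max\{1,n_0/2\}$ operations.

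An instance lives for two phases. Hence every live instance satisfies $n\le N=O(n+1)$. The nesting adds only $O(1)$ time per access.

### 7.3 Space

Let $n'$ be the number of kept keys in the two live instances together. The nonempty blocks of the two instances overlap only near the threshold, and extend past $u$ by less than one block. Their total width is therefore at most $u+E$, where $E=O(u/N^{0.6})$. By Proposition 9 and Vandermonde's identity, the block stacks hold at most
$$\log\binom{u+E}{n'}$$
bits, plus one bit per block.

We have $\binom{u+E}{n'}\le\binom u{n'}\big(1+\frac{n'}{u-n'+1}\big)^E$. If $n'\le u/2$, the logarithm of the last factor is $O(En'/u)=O(N^{0.4})$. Otherwise $u=O(N)$, and it is $O(N^{0.4}\log N)$.

Suppose there are overflow keys. An instance that holds them has $4<q\le2u/N\le2u/n$. Hence $u>2n$ and $\log q-2\le\log(u/2n)$. Also,
$$\log\binom u{n'}\le\log\binom un-(n-n')\log\frac u{2n}.$$
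This saving pays for the leading term of Lemma 13. The redundancy is therefore
$$O(N\kappa/2^\kappa+w),\tag{2}$$
summed over the two live instances.

### 7.4 Choice of parameters

**Proof of Theorem 2.** For an instance of capacity $N$, put $t=2+\log_wN$. Since $\log N\le w+O(1)$, we have $t\log t=O(\log N)$. Take
$$\kappa=\min\big\{\lceil2\sqrt{t\log t}\,\rceil,\ \lfloor(\log N)/20\rfloor\big\}.$$
The first term is the minimum once $N$ exceeds a constant. Let $d$ be the least power of two that is at least $\max\{2,\kappa^{1/5}\}$.

Then $r^2+dr^{3/2}=O(w)$, so Proposition 9(i) applies. Its tables have size and construction time $2^{O(\kappa^{1.7})}=N^{o(1)}$. We include them in the fixed part, so they are counted in the redundancy.

If $\log N>\log^4w$, then $t>\log^3w$, and so $\lambda\ge w$. Thus the hypothesis of Lemma 12 always holds. Finally, $\kappa^2/\log d=O(t)$. The theorem follows from (1) and (2). ∎

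**Proof of Theorem 1.** If $\log N>\log^4w$, use the instance from Theorem 2. Its redundancy is $O(N/w+w)$, which suffices.

Otherwise take $\kappa=\min\{2\ell,\lfloor(\log N)/20\rfloor\}$ and $d=\lambda$. Lemma 12 applies, and for small $\varepsilon$ so does Proposition 9(ii). The circuits for all possible values of $\kappa$ take $O(\log^2w)$ words.

By (1), the time is as claimed. By (2), the redundancy is $O(n/2^\ell+n^{0.96}+w)$. For $\varepsilon\le0.04$ we have $n^{0.96}\le\max\{w,\,n/2^\ell\}$. ∎

**Proof of Theorem 3.** Tables are free in the cell-probe model.

For (a), take $\kappa=\min\{2\ell,\lfloor(\log N)/20\rfloor\}$. Let $d$ be the largest power of two that is at most $\min\{\lambda,w^{1/5}\}$. Then $r^2+dr^{3/2}=O(w)$ and $\kappa^2/\log d=O(\ell+\ell^2/\log w)$, so (1) and (2) give the claim. If the hypothesis of Lemma 12 fails, then $2^\ell<w$ and $\log N>\log^4w$. In that case the instance from Theorem 2 suffices.

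For (b), use a single block with $U=u$ and $K=\Theta(N)$. Let $d$ be the largest power of two that is at most $\min\{K,w^{1/5}\}$. The header has $O(w)$ bits, and $r^2/\log d=O(\log N)$. Pack the three stacks into words and merge them by Lemma 7. The header determines their heights, and each push or pop moves $O(\log N)$ words. ∎

**Proof of Corollary 4.** The lower bound combines the three bounds quoted in Section 1. For the upper bound, note that $n\ge w$, so $\log^*w\le\log^*n$.

If $R\ge n^{0.97}$, use Theorem 3(a) with $\ell=\log(n/R)+O(1)=O(\log w)$. Otherwise $n^{0.03}<n/R\le w^{O(1)}$. Then $n=w^{O(1)}$ and $\log n=O(\log(n/R))$, so Theorem 3(b) applies. The word RAM statement follows from Theorem 1. ∎
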